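\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title[Off-diagonal Young's inequality on the hypercube]{Off-diagonal Young's convolution inequality and its reverse form on the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Young's convolution inequality ($r>1$) and its reverse ($r<1$) for functions on $\{0,1\}^d$, with arbitrary exponents $p,q$. For every $r$ we find the exact range of validity on the critical line $\frac1p+\frac1q=\frac1r\log_2(2+2^r)$. This was known only for $r=2$; for other $r$, only the midpoint was known to be in the range. For $r\le2$ we also determine the rest of the boundary of the region of validity. For $r>2$ we describe the rest by an extremal condition. Sharp asymmetric bounds for additive energies and sumsets follow.
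\end{abstract}

\maketitle

\section{Introduction}

Let $r>0$, $r\ne1$. We call $(p,q)\in(0,\infty)^2$ \emph{admissible} if
\begin{align}
\|f*g\|_r&\le\|f\|_p\|g\|_q\qquad\text{when }r>1,\label{young}\\
\|f*g\|_r&\ge\|f\|_p\|g\|_q\qquad\text{when }r<1,\label{reverse}
\end{align}
for every $d\ge1$ and all $f,g:\Z^d\to[0,\infty)$ supported in $\{0,1\}^d$. Our aim is to find the admissible pairs. Put
\[
\Sigma_r:=\frac{\log_2(2+2^r)}{r},\qquad \mu_r:=\frac{r}{1+2^{r-1}},\qquad \nu_r:=\frac{2^{r-1}}{1+2^{r-1}},
\]
\[
\Delta_r:=\sqrt{\Big(\frac1{\mu_r}-\Sigma_r\Big)\Big(\frac1{\nu_r}-\Sigma_r\Big)},\qquad
\frac1{p_*}:=\frac{\Sigma_r+\eps\Delta_r}{2},\qquad \frac1{q_*}:=\frac{\Sigma_r-\eps\Delta_r}{2},
\]
where $\eps:=\operatorname{sgn}(r-1)$. We check in Section \ref{sec:line} that $\Delta_r$ is real and positive.

\subsection{Young's convolution inequality off the diagonal}
Let $r>1$. Constant functions on the cube show that admissible pairs satisfy $\frac1p+\frac1q\ge\Sigma_r$. We call $\frac1p+\frac1q=\Sigma_r$ the \emph{critical line}. Beltran, Ivanisvili, Madrid and Patil \cite{BIMP}, and independently Crmari\'c, Kova\v{c} and Shiraki \cite{CKS}, proved that its point with $p=q$ is admissible. For $r=2$, the admissible part of the line was found in \cite[Theorem 1.4]{BIMP}. Both papers leave the general off-diagonal problem open. We begin by solving it on the critical line.

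\begin{theorem}\label{thm:line}
Let $r>1$ and $\frac1p+\frac1q=\Sigma_r$. Then $(p,q)$ is admissible if and only if $\big|\frac1p-\frac1q\big|\le\Delta_r$.
\end{theorem}

The condition can also be written as
\[
(p-\mu_r-\nu_r)(q-\mu_r-\nu_r)\ge(\mu_r-\nu_r)^2 .
\]
The necessary condition of \cite[Proposition 1.3]{BIMP} is $p,q\ge\mu_r+\nu_r$. Since $\mu_r=\nu_r$ only for $r=1,2$, that condition is not sufficient for any $r\ne2$. For $r=3$, for example, it allows $p=1.4$, while the true endpoint is $p_*=1.439\ldots$

Beyond the point $(p_*,q_*)$ the extremisers are no longer constant. Write $\Phi:=1+(x+y)^r+(xy)^r$ and consider the system
\begin{equation}\label{system}
\begin{gathered}
\frac{x(x+y)^{r-1}+(xy)^r}{\Phi}=\frac{x^p}{1+x^p},\qquad
\frac{y(x+y)^{r-1}+(xy)^r}{\Phi}=\frac{y^q}{1+y^q},\\
\Phi=(1+x^p)^{r/p}(1+y^q)^{r/q}.
\end{gathered}
\end{equation}

\begin{theorem}\label{thm:all}
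Let $r>1$ and $0<p\le q$. We have $1<p_*<q_*<r$, and the following hold.
\begin{enumerate}[(i)]
\item If $p\le1$, then $(p,q)$ is admissible if and only if $q\le r$.
\item If $p\ge p_*$, then $(p,q)$ is admissible if and only if $\frac1p+\frac1q\ge\Sigma_r$.
\item If $1<p<p_*$, then $(p,q)$ is admissible if and only if $q\le q_r(p)$. Here $q_r(p)\in[q_*,r)$ is the least $q$ for which \eqref{system} has a solution $x,y>0$.
\item If $r<2$ and $1<p<p_*$, then \eqref{system} has exactly one solution $(q,x,y)$ with $p<q<r$ and $x>y>1$. Its first entry is $q_r(p)$, and $q_r$ is real analytic.
\end{enumerate}
\end{theorem}

For $r=2$ the answer is explicit. It decides all the pairs left open in \cite[Corollary 1.5 and Figure 1]{BIMP}.

\begin{theorem}\label{thm:two}
Let $r=2$ and $0<p\le q$. Then $(p,q)$ is admissible if and only if
\begin{equation}\label{two}
\frac2q\ge1+\log_2\max_{0\le x\le1}\frac{1+x+x^2}{(1+x^p)^{2/p}}.
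\end{equation}
\end{theorem}

We do not prove the analogue of Theorem \ref{thm:all}(iv) for $r>2$, although we expect it to hold. In that range the arc $1<p<p_*$ is described only by (iii), which is a soft statement once its endpoints are known.

\subsection{Applications to higher additive energies}
For $A,B\subseteq\{0,1\}^d$ and an integer $n\ge2$, let $\widetilde E_n(A,B)$ count the solutions of $a_1-b_1=\dots=a_n-b_n$ with $a_i\in A$, $b_i\in B$. Sharp bounds are known for $A=B$ \cite{KT,DGIM}, for equal exponents on $|A|$ and $|B|$, and for $n=2$ \cite{BIMP}.

\begin{corollary}
Let $\alpha,\beta>0$ and $\alpha+\beta=\log_2(2+2^n)$. The bound $\widetilde E_n(A,B)\le|A|^\alpha|B|^\beta$ holds for all $d$ and all $A,B\subseteq\{0,1\}^d$ if and only if $|\alpha-\beta|\le n\Delta_n$.
\end{corollary}

Indeed, after reflecting $B$, the bound is \eqref{young} for indicators, with $(p,q,r)=(n/\alpha,n/\beta,n)$. Conversely, let $f,g\ge0$ be supported in $\{0,1\}$. Their $d$-th tensor powers are sums of $d+1$ multiples of indicators of disjoint sets. The bound for sets thus gives $\|f*g\|_n^d\le(d+1)^2\|f\|_p^d\|g\|_q^d$. Now let $d\to\infty$ and use Lemma \ref{lem:tensor} below.

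\subsection{Reverse Young's convolution inequality}
For $r<1$, inequality \eqref{reverse} refines a theorem of Leindler \cite{Leindler}. The sharp diagonal case is \cite[Theorem 1.8]{BIMP}. We determine all admissible pairs.

\begin{theorem}\label{thm:reverse}
Let $0<r<1$. A pair with $\frac1p+\frac1q=\Sigma_r$ is admissible if and only if $\big|\frac1p-\frac1q\big|\le\Delta_r$. We have $r<q_*<p_*<r(2-r)$, and for $0<q\le p$ the following hold.
\begin{enumerate}[(i)]
\item If $p\ge r(2-r)$, then $(p,q)$ is admissible if and only if $q\ge r$.
\item If $p\le p_*$, then $(p,q)$ is admissible if and only if $\frac1p+\frac1q\le\Sigma_r$.
\item If $p_*<p<r(2-r)$, then \eqref{system} has exactly one solution $(q',x,y)$ with $r<q'<p$ and $x>y>1$. Its first entry $q_r(p)$ is real analytic in $p$, and $(p,q)$ is admissible if and only if $q\ge q_r(p)$.
\end{enumerate}
\end{theorem}

\subsection{Applications to sumsets}
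Woodall \cite{Woodall} and Hajela and Seymour \cite{HS} proved the case $\alpha=\beta$ of the next result. See \cite{BIKM,GR} for more summands and larger cubes.

\begin{corollary}
Let $\alpha,\beta>0$ and $\alpha+\beta=\log_23$. The bound $|A+B|\ge|A|^\alpha|B|^\beta$ holds for all $d$ and all $A,B\subseteq\{0,1\}^d$ if and only if $\frac1\alpha+\frac1\beta\le\frac83$.
\end{corollary}

The extreme pair is $(0.975\ldots,0.608\ldots)$. For sufficiency, raise \eqref{reverse} for indicators to the power $r$ and let $r\to0$. Then $r\Sigma_r\to\log_23$ and $(r\Delta_r)^2\to(\log_23)(\log_23-\frac32)$, which gives the stated range.

For necessity, take as $A,B$ the layers of the cube with coordinate sums $i,j$. Then $|A+B|x^{i+j}\le(1+x+x^2)^d$ for $x>0$. Optimising in $i,j$ and letting $d\to\infty$ gives $1+x+x^2\ge(1+x^{1/\alpha})^\alpha(1+x^{1/\beta})^\beta$. Expanding to second order at $x=1$ gives the condition.

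\subsubsection*{Remark}
The reduction to a four-point inequality is taken from \cite{BIMP}; see also \cite{KT,CKS}. Hosle and Ivanisvili \cite[Theorem 1.1]{HI} proved, for a one-variable inequality between geometric sums, that the second-order obstruction decides whether the constant example is extremal. Theorem \ref{thm:line} is a statement of the same kind. Their proof also integrates a hyperbolic kernel against a piecewise constant density, as we do in Lemmas \ref{lem:z0} and \ref{lem:E}. The sign-change principle behind this is classical \cite{Karlin}.

\subsubsection*{Organisation of the paper}
Section \ref{sec:reduction} passes to a function of two variables and computes its Hessian at a critical point. Section \ref{sec:line} treats the critical line. Section \ref{sec:off} treats the remaining exponents. The cases $r>1$ and $r<1$ are handled together.

\section{Reduction to numerical inequalities}\label{sec:reduction}

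\begin{lemma}[{\cite[Lemma 2.1]{BIMP}}]\label{lem:tensor}
The pair $(p,q)$ is admissible if and only if
\begin{equation}\label{four}
\eps\big[1+(x+y)^r+(xy)^r-(1+x^p)^{r/p}(1+y^q)^{r/q}\big]\le0\qquad\text{for all }x,y\ge0.
\end{equation}
\end{lemma}

Here \eqref{four} is the case $d=1$. The cited lemma also assumes $\eps p,\eps q\le\eps r$, which follows from \eqref{four} with $x=0$ or $y=0$.

Put $x=e^{2s}$, $y=e^{2t}$, $\sigma=s+t$, $\tau=s-t$, and
\[
\Lambda(z):=\log(2\cosh z),\qquad c(z):=z\coth z,\qquad Z:=2\cosh r\sigma+(2\cosh\tau)^r,
\]
\[
F(s,t):=\frac1r\log Z-\frac1p\Lambda(ps)-\frac1q\Lambda(qt).
\]
Admissibility means $\eps F\le0$ on $\R^2$. The system \eqref{system} means $F=F_s=F_t=0$; we call such a point a \emph{contact point}. Note that $F$ is even and strictly increasing in $p$ and in $q$, and that $F(0)=(\Sigma_r-\frac1p-\frac1q)\log2$.

We shall use the following fact, for $z,m>0$:
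\begin{equation}\label{elem}
\sinh mz-(2\cosh z)^{m-1}\sinh z\quad\text{has the sign of }(m-1)(2-m).
\end{equation}
Indeed, with $\theta=e^z/(2\cosh z)$ and $\bar\theta=1-\theta$, this is a positive multiple of $\theta^m-\bar\theta^m-(\theta-\bar\theta)$. A combination of three exponentials in $m$ has at most two zeros, counted with multiplicity. This one vanishes at $m=1,2$ and is negative at $m=0$.

\subsection{The endpoint $q=r$}

\begin{proposition}\label{prop:face}
The pair $(p,r)$ is admissible if and only if $p\le1$ (for $r>1$), or $p\ge r(2-r)$ (for $r<1$).
\end{proposition}

\begin{proof}
For $r>1$, sufficiency is Minkowski's inequality. Necessity follows from \eqref{four} with $y=1$ and $x\to0$.

Let $r<1$ and $m=2-r$. With $y=x^{1-r}$ we have $\Phi\le1+y^r+(1+r)x^{rm}$. Letting $x\to0$ shows that $p\ge rm$ is necessary. Now let $p=rm$ and $z=x^r$. Concavity gives $(x+y)^r\ge\theta^{1-r}x^r+(1-\theta)^{1-r}y^r$, and we choose $\theta=z/(1+z)$. Then
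\[
\Phi\ge\Big[1+\frac{z^m}{(1+z)^{m-1}}\Big]+y^r\Big[z+\frac1{(1+z)^{m-1}}\Big].
\]
It suffices to show that both brackets are at least $(1+z^m)^{1/m}$. By homogeneity, this says that $\zeta+\xi^m(\xi+\zeta)^{1-m}\ge1$ whenever $\xi,\zeta\ge0$ and $\xi^m+\zeta^m=1$. This holds because \eqref{elem} gives
\[
\xi^m=1-\zeta^m\ge(1-\zeta)(1+\zeta)^{m-1}\ge(1-\zeta)(\xi+\zeta)^{m-1}.\qedhere
\]
\end{proof}

\subsection{Critical points}
In the rest of this section we assume
\begin{equation}\label{order}
\eps p<\eps q\le\eps r.
\end{equation}
Let $S:=\{s\ge t\ge0\}$ if $r<2$, and $S:=\{s\ge-t\ge0\}$ if $r>2$. For $r=2$ either choice is allowed.

\begin{lemma}\label{lem:sector}
If $\sup\eps F>0$, the supremum is attained at a point of $S$. A non-zero critical point of $F$ in $S$ has $\tau>0$, and it has $t\neq0$ if $r\ne2$.
\end{lemma}

\begin{proof}
The function $F$ extends continuously to $[-\infty,\infty]^2$, and $\eps F\le0$ on the boundary by \eqref{order}. So a positive supremum is attained.

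The function $Z$ is symmetric in $s,t$, and $\eps(\frac1p\Lambda(pz)-\frac1q\Lambda(qz))$ is decreasing in $|z|$. Exchanging $s$ and $t$ if necessary and using evenness, we may therefore assume $s\ge|t|$. Next, $Z(s,t)-Z(s,-t)=\omega(s+t)-\omega(s-t)$, where $\omega(z)=2\cosh rz-(2\cosh z)^r$. By \eqref{elem}, $\eps\omega'$ has the sign of $2-r$ on $(0,\infty)$. Hence $t$ may be given the sign required in $S$.

A critical point with $s=t>0$ would have $\tanh ps=\tanh qs$, which is impossible. Finally, $F_t(s,0)=\omega'(s)/(rZ)\ne0$ if $s>0$ and $r\neq2$.
\end{proof}

Put
\[
k:=\frac{r-1}2,\qquad J:=k\Lambda(\tau),\qquad W:=e^{2J},\qquad z_1:=\frac{r\sigma+\tau}2,\qquad z_2:=\frac{r\sigma-\tau}2=k\tau+rt,
\]
\[
L(z):=\artanh(\tanh J\tanh z),\qquad D(z):=\cosh2z+\cosh2J.
\]
Then
\[
L'=\frac{\sinh2J}{D}=\frac{\sinh2L}{\sinh2z},\qquad \partial_JL=\frac{\sinh2z}{D}.
\]
Since $Z=2\cosh(z_1+z_2)+2W\cosh(z_1-z_2)$, the addition formulas give
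\[
F_s=\tanh(z_1-L(z_2))-\tanh ps,\qquad F_t=\tanh(z_2-L(z_1))-\tanh qt.
\]
They also give $\cosh^{-2}(z_1-L(z_2))=8WD(z_2)/Z^2$, and the same identity with $z_1,z_2$ exchanged.

At a critical point we therefore have
\begin{equation}\label{crit}
ps=z_1-L(z_2),\qquad qt=z_2-L(z_1).
\end{equation}
Moreover, the symmetric matrix $H:=Z^2(8W\sinh2J)^{-1}\Hess F$ has rows
\[
\frac{\nabla(z_1-L(z_2)-ps)}{L'(z_2)},\qquad \frac{\nabla(z_2-L(z_1)-qt)}{L'(z_1)},
\]
where the gradient also acts on $J$. Note that $H$ is a positive multiple of $\eps\Hess F$. Using \eqref{crit} we obtain
\begin{equation}\label{Hray}
H\binom st=\binom{\Psi(z_2)}{\Psi(z_1)},\qquad \Psi(z):=\frac{L(z)D(z)-k\tau\tanh\tau\,\sinh2z}{\sinh2J}-z,
\end{equation}
\begin{equation}\label{H12}
H_{11}+H_{12}=\frac{r-p}{L'(z_2)}-r,\qquad
H_{12}=\frac{kW}{\sinh2J}\Big[\frac{\cosh r\sigma}{W\cosh\tau}-\frac{1-rW^{-2}}{r-1}\Big].
\end{equation}

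\begin{lemma}\label{lem:mixed}
Consider a non-zero critical point in $S$. If $r<2$, then $z_2>0$ and $H_{12}\ge0$. If $r\ge2$ and $t\le0$, then $H_{12}\le0$.
\end{lemma}

\begin{proof}
Let $m=r-1$, $\theta=e^\tau/(2\cosh\tau)$ and $\bar\theta=1-\theta$, so that $W^{-2}=(\theta\bar\theta)^m$. The equation $L(z)=k\tau$ has the solution $z_*$ given by
\[
e^{2z_*}=\frac{\sinh(J+k\tau)}{\sinh(J-k\tau)}=\frac{\sinh(k\log\bar\theta)}{\sinh(k\log\theta)}\ge\frac{\log\bar\theta}{\log\theta}>e^{2\tau}.
\]
The last inequality is $w\log(1+1/w)>\log(1+w)$ for $w=e^{-2\tau}$. It follows from $w\log(1/w)>w(1-w)>(1-w)\log(1+w)$.

By \eqref{crit}, $L(z_1)=k\tau+(r-q)t$. So \eqref{order} gives $z_1\ge z_*>\tau$ if $r<2$, and then $z_2=z_1-\tau>0$. If $r\ge2$ and $t\le0$, it gives $\tau/2\le z_1\le z_*$.

Since $r\sigma=2z_1-\tau$, it suffices to find the sign of the bracket in \eqref{H12} with $z_1$ replaced by $z_*$. For $m\le1$, its first term is then
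\begin{align*}
\frac{\bar\theta e^{2z_*}+\theta e^{-2z_*}}{W}
&=\frac{m\bar\theta}{\theta^{-m}-1}\cdot\frac{1-\bar\theta^m}{m}+\frac{m\theta}{\bar\theta^{-m}-1}\cdot\frac{1-\theta^m}{m}\\
&\ge\theta\,\frac{1-\bar\theta^m}m+\bar\theta\,\frac{1-\theta^m}m
=\frac{1-W^{-2}(\theta^{1-m}+\bar\theta^{1-m})}{m}\ge\frac{1-rW^{-2}}m.
\end{align*}
The first inequality holds because $(\theta^{-m}-1)/m$ is increasing in $m$, and likewise for $\bar\theta$. For the second, $\theta^{1-m}+\bar\theta^{1-m}\le2^m\le1+m$ if $0<m\le1$, and both of these bounds reverse if $m<0$ or $m\ge1$. For $m\ge1$, both displayed inequalities are thus reversed.
\end{proof}

\section{The critical line}\label{sec:line}

We shall show that if the origin passes the second derivative test, then no other point of $S$ can maximise $\eps F$. This rests on two properties of $\Psi$.

Fix $\tau>0$ and put $\kappa:=\tanh(k\log2)$ and $\phi(z):=z-L(z)/\kappa$. Both $\phi$ and $\Psi$ are odd, and both are unchanged when $k$ is replaced by $-k$. On $(0,\infty)$ the function $\phi$ is strictly convex, with $\phi'(0)<0$ and $\phi(\infty)=\infty$. Let $z_0$ be its positive zero. Note also that
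\begin{equation}\label{psi0}
\lim_{z\to0}\frac{\Psi(z)}z=-\frac{2k\tau\tanh\tau}{\sinh2J}<0.
\end{equation}

\begin{lemma}\label{lem:shape}
For every $\gamma\ge0$, the derivative of $(\Psi(z)-\gamma\phi(z))/z$ on $(0,\infty)$ is first negative and then positive, with at most one zero. Either part may be empty.
\end{lemma}

\begin{proof}
We may assume $k>0$. Let $g=\Psi-\gamma\phi$ and $h=2L'+4L\coth2z$. Since $(LD)'=\sinh2J+2L\sinh2z$, we have
\[
g''=\frac{\sinh2z}{\sinh2J}\Big[h-4k\tau\tanh\tau-\frac{2\gamma\sinh^22J}{\kappa D^2}\Big].
\]
From $L'=\sinh2L/\sinh2z$ we get $h'=(2\sinh4L-8L)/\sinh^22z>0$. So the bracket is strictly increasing, and $g''$ is first negative and then positive. The same is then true of $z^2(g/z)'=\int_0^zwg''(w)\,dw$.
\end{proof}

\begin{lemma}\label{lem:z0}
The number $\Psi(z_0)$ has the sign of $2-r$. If $r\ge2$, then $z_0>\tau$ and $4z_0^2\ge3(r-1)\tau^2$.
\end{lemma}

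\begin{proof}
Again assume $k>0$; we must show that $\Psi(z_0)$ has the sign of $1-2k$. Let $\Xi(z,\ell)=\log\frac{\sinh(z+\ell)}{\sinh(z-\ell)}$, so that $\Xi(z,L(z))=2J$. Put $k_\pm=(1\pm\kappa)z_0$ and
\[
\Theta(\rho):=\Xi(\rho z_0,\rho\kappa z_0)-2k\Lambda(\rho\tau)=\int c(\rho w)\,d\pi(w),\qquad d\pi:=\big(\mathbf 1_{[k_-,k_+]}-2k\mathbf 1_{[\tau,2\tau]}\big)\frac{dw}w.
\]
We have $\int d\pi=0$ because $k_+/k_-=2^{2k}$. We have $\int c\,d\pi=\Theta(1)=0$ because $L(z_0)=\kappa z_0$. Differentiating $\Xi(z,L(z))=2J$ in $z$ and in $J$ gives
\[
\int wc'(w)\,d\pi(w)=\Theta'(1)=\Xi_\ell\,L'(z_0)\,\Psi(z_0),\qquad \Xi_\ell>0.
\]

As $c$ is strictly increasing, the two vanishing integrals force the intervals $[k_-,k_+]$ and $[\tau,2\tau]$ to be nested. If $2k=1$, they coincide and $\pi=0$. Otherwise the density of $\pi$ has the sign of $1-2k$ on the inner interval, and the opposite sign on the rest of the outer one. Let $G$ be a strictly concave function of $c$. Subtracting the affine function of $c$ that agrees with $G$ at the ends of the inner interval, we see that $\int G\,d\pi$ has the sign of $1-2k$.

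We claim that $G=wc'(w)$ is strictly concave in $c$, that is, $wc''(w)/c'(w)$ is strictly decreasing. With $v=2w$ we have $c'=(\sinh v-v)/(\cosh v-1)$, and so
\[
\frac{wc''}{c'}=\frac{v(v\sinh v-2\cosh v+2)}{(\sinh v-v)(\cosh v-1)}
=\frac{\sum_{n\ge2}(2n-2)(2n+1)\frac{v^{2n+1}}{(2n+1)!}}{\sum_{n\ge2}(4^n-2n-2)\frac{v^{2n+1}}{(2n+1)!}}.
\]
From $n$ to $n+1$, the factor $(2n-2)(2n+1)$ is multiplied by less than $3$, and $4^n-2n-2$ by more than $4$. A quotient of power series with positive coefficients is strictly decreasing if the quotients of the coefficients are \cite{BK}. This proves the claim, and with it the first assertion.

Let $2k\ge1$. Then $2z_0>k_+\ge2\tau$. Also, $c(\sqrt v)=1+\sum_{n\ge1}2v/(v+n^2\pi^2)$ is strictly concave in $v$ (in this formula $\pi=3.14\ldots$), so $G=-w^2$ is strictly concave in $c$. Hence $\int w^2\,d\pi\ge0$, which reads $4\kappa z_0^2\ge6k\tau^2$. Since $\kappa<1$, the proof is complete.
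\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:line} and of the first assertion of Theorem \ref{thm:reverse}]
We drop the subscript $r$, and put $d_1=\frac1\mu-\Sigma$, $d_2=\frac1\nu-\Sigma$ and $b=2^{r-1}$. Then
\[
rd_1=b-\log_2(1+b),\qquad rbd_2=1+\log_2b-b\log_2(1+1/b).
\]
The first expression is convex in $b$ and vanishes at $b=0,1$. The second is increasing and vanishes at $b=1$. So $\eps d_1,\eps d_2>0$, and $\Delta=\sqrt{d_1d_2}>0$.

Since $z_1-\kappa z_2=\mu\sigma+\nu\tau$ and $z_2-\kappa z_1=\mu\sigma-\nu\tau$, the Hessian form of $F$ at the origin is
\[
Q(s,t)=s(z_1-\kappa z_2-ps)+t(z_2-\kappa z_1-qt)=\mu\sigma^2+\nu\tau^2-ps^2-qt^2.
\]
On the critical line, $F(0)=0$ and $\det Q=pq\mu\nu\,[\Delta^2-(\frac1p-\frac1q)^2]$. This proves necessity. For $p=q$ the form $\eps Q$ is negative definite, because $\eps d_1,\eps d_2>0$. By continuity, $\eps Q\le0$ whenever $|\frac1p-\frac1q|\le\Delta$.

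For sufficiency, assume \eqref{order} for the moment, and suppose that $\sup\eps F>0$. Take a maximiser $(s,t)\in S$, with $t\le0$ if $r=2$. It is not the origin, so $\tau>0$. By \eqref{crit}, $Q(s,t)=-\kappa[s\phi(z_2)+t\phi(z_1)]$. Also $H$ is negative semidefinite. Using \eqref{Hray}, we obtain
\begin{equation}\label{twotests}
s\phi(z_2)+t\phi(z_1)\ge0,\qquad s\Psi(z_2)+t\Psi(z_1)\le0.
\end{equation}
We show that this is impossible.

\emph{Case 1: $r<2$.} Here $s,z_1,z_2>0$ and $t\ge0$, by Lemma \ref{lem:mixed}. Since $\Psi(z_0)>0$, Lemma \ref{lem:shape} and \eqref{psi0} show that $\Psi(z)/z$ has non-negative derivative at $z_0$. So for some $\gamma\ge0$ the function $(\Psi-\gamma\phi)/z$ has a critical point at $z_0$. By Lemma \ref{lem:shape} this is its minimum, and the minimum value $\Psi(z_0)/z_0$ is positive. Thus $\Psi>\gamma\phi$ on $(0,\infty)$, contradicting \eqref{twotests}.

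\emph{Case 2: $r\ge2$ and $z_1<z_0$.} Here $t\le0$ and $|z_2|\le z_1$. Since $\Psi(z_0)\le0$, Lemma \ref{lem:shape} and \eqref{psi0} give $\Psi<0$ on $(0,z_0)$. If $z_2\le0$, then $t<0$, so $s\Psi(z_2)\ge0$ and $t\Psi(z_1)>0$. This contradicts \eqref{twotests}.

If $z_2>0$, let $\gamma=\Psi(z_1)/\phi(z_1)>0$. The function $(\Psi-\gamma\phi)/z$ vanishes at $z_1$ and is non-positive at $z_0$. By Lemma \ref{lem:shape} it is positive at $z_2<z_1$. This again contradicts \eqref{twotests}.

\emph{Case 3: $r\ge2$ and $z_1\ge z_0$.} Now $t\phi(z_1)\le0$, so $\phi(z_2)\ge0$ by \eqref{twotests}. As $z_2\ge z_0-\tau>0$, we get $z_0\le z_2\le k\tau$. By Lemma \ref{lem:z0}, this forces $r\ge4$.

Since $H_{11}\le0$ and $H_{12}\le0$, formula \eqref{H12} gives $r-p\le rL'(z_2)\le rL'(z)$ for $0\le z\le z_2$. Decrease $\sigma$, keeping $\tau$ fixed, until $z_2$ reaches $z_0$. The quantity $z_1-L(z_2)-ps$ starts at $0$ and does not decrease. At the end we have $\sigma=\xi\tau$, where $r\xi=1+2z_0/\tau$, and $L(z_2)=\kappa z_2$. Therefore
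\[
1+\xi\le\frac2p(\nu+\mu\xi)\le(\Sigma+\Delta)(\nu+\mu\xi),\qquad\text{that is,}\qquad \xi\mu(d_1-\Delta)\le\nu(\Delta-d_2).
\]
As $d_1>d_2>0$ and $\Sigma>1$, we deduce
\[
\xi^2\le\frac{\nu^2d_2}{\mu^2d_1}\le\frac{\nu(1-\nu)}{\mu(1-\mu)}=\frac{2^{r-1}}{r(1+2^{r-1}-r)}\le\frac2r.
\]
But Lemma \ref{lem:z0} gives $(r\xi)^2>3(r-1)>2r$, a contradiction.

This proves admissibility under \eqref{order}. The case $p=q$ follows by continuity. It remains to show that $q$ never reaches $r$ on the segment. At the midpoint, $\eps q<\eps r$. The point of the critical line with $q=r$ has $r/p=\log_2(1+2^{r-1})$. This is less than $r$ if $r>1$. If $r<1$, it exceeds $\frac{1+r}2>\frac1{2-r}$. So by Proposition \ref{prop:face} that point is not admissible, and by what we have proved it lies beyond the segment. This also shows that $1<p_*<q_*<r$ for $r>1$, and $r<q_*<p_*<r(2-r)$ for $r<1$.
\end{proof}

\section{Away from the critical line}\label{sec:off}

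Parts (i) and (ii) of Theorems \ref{thm:all} and \ref{thm:reverse} follow from Proposition \ref{prop:face}, Section \ref{sec:line}, and the monotonicity of $F$ in $p$ and $q$. From now on we consider the remaining range: $1<p<p_*$ if $r>1$, and $p_*<p<r(2-r)$ if $r<1$.

\subsection{Existence of a contact point}\label{sec:exist}
The pair $(p,q_*)$ is admissible and $(p,r)$ is not. So there is $q_r(p)$, with $\eps q_*\le\eps q_r(p)<\eps r$, such that $(p,q)$ is admissible exactly when $\eps q\le\eps q_r(p)$.

We claim that $\eps F<0$ outside a compact set, uniformly for $q$ near $q_r(p)$. On the boundary of $[-\infty,\infty]^2$ we have $\eps F<0$ except at the corners. Near a corner, by symmetry, we must compare
\[
1+(x+y)^r+(xy)^r\quad\text{or}\quad(1+xy)^r+x^r+y^r
\]
with $1+(1+o(1))(\frac rpx^p+\frac rqy^q)$ as $x,y\to0$. If $r>1$, then $x^r+y^r+xy=o(x^p+y^q)$, because $p,q<r$ and $\frac1p+\frac1q>1$. If $r<1$, then $x^p+y^q=o(\max(x,y)^r)$. The claim follows.

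Now let $q\to q_r(p)$ through inadmissible values. The maximisers from Lemma \ref{lem:sector} accumulate at a contact point in $S$ for $q=q_r(p)$. It is not the origin, since otherwise $(p,q_r(p))$ would be an admissible point of the critical line outside the segment. For $\eps q<\eps q_r(p)$ we have $\eps F<0$ everywhere, so there are no contact points. This proves Theorem \ref{thm:all}(iii).

\subsection{Uniqueness for $r<2$}
The idea is to fix $U:=r/p$ and $V:=r/q$ and to let $r$ vary. We assume
\begin{equation}\label{UV}
\eps U>\eps V\ge\eps,\qquad U+V>1.
\end{equation}
Put $X=ps$, $Y=qt$, and
\[
\eta:=UX+VY=r\sigma,\qquad\lambda:=UX-VY=r\tau,\qquad R:=(2\cosh X)^U(2\cosh Y)^V,
\]
\[
M:=R-2\cosh\eta,\qquad N_r(\lambda):=\big(2\cosh(\lambda/r)\big)^r.
\]
Then $F$ has the sign of $N_r(\lambda)-M$, and $M(X,Y)$ does not depend on $r$. For $\lambda>0$, the function $N_r(\lambda)$ has positive $r$-derivative and increases from $e^\lambda$ to $\infty$. Comparing $(2\cosh X)^U$ with $2\cosh UX$, and likewise for $Y$, we find
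\begin{equation}\label{N1}
\eps\big(M-N_1(\lambda)\big)>0.
\end{equation}

Where $X+Y>0$ and $\eta>0$, define
\[
E(X,Y):=\log\frac{\sinh\eta}{\sinh(X+Y)}-(U-1)\Lambda(X)-(V-1)\Lambda(Y).
\]
Let $T=\tanh X+\tanh Y$, so that $e^E=4\sinh\eta/(RT)$. The vector field $\partial:=U^{-1}\partial_X+V^{-1}\partial_Y$ keeps $\lambda$ fixed, and
\begin{equation}\label{dE}
\partial M=RT(1-e^E),\qquad F_s+F_t=T(e^{E-rF}-1).
\end{equation}
We also write
\[
a=\frac{e^X}{2\cosh X},\quad b=\frac{e^Y}{2\cosh Y},\quad \bar a=1-a,\quad\bar b=1-b,\quad
\delta=a^Ub^V,\quad\alpha=\bar a^U\bar b^V,\quad\beta=b-\delta.
\]
The equation $E=0$ reads $\delta-\alpha=a+b-1$. It implies $\bar a=\alpha+\beta$ and $M/R=a-\delta+\beta$.

\begin{lemma}\label{lem:E}
Assume \eqref{UV}.
\begin{enumerate}[(a)]
\item If $X,Y>0$ and $E(X,Y)=0$, then $\eps E(\rho X,\rho Y)$ has negative derivative at $\rho=1$. It is negative for $\rho>1$, and positive for $\rho<1$ and in the limit $\rho\to0$.
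\item Suppose that $E(X,Y)=0$, and that $\eps=1$ or $M>e^\lambda$. Then $\beta>0$ and $\eps\,\partial_YE<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\ell_{i,j}(w)=\min(w,j)-\min(w,i)$, and put
\[
K:=\ell_{X+Y,\eta}-(U-1)\ell_{X,2X}-(V-1)\ell_{Y,2Y}.
\]
This function vanishes near $0$ and near $\infty$. Integration by parts gives
\[
E(\rho X,\rho Y)=\int_0^\infty K(w)\frac{\rho^2}{\sinh^2\rho w}\,dw.
\]
If $\eps=1$, then $K\le0$ on $[0,X+Y]$, $K(X+Y)<0$, $K$ is convex on $[X+Y,\eta]$, and $K\ge0$ afterwards. If $\eps=-1$, then $K\ge0$ on $[0,\eta]$, its slope on $[\eta,X+Y]$ is at most $1-U-V<0$, and $K\le0$ afterwards.

In both cases $K\not\equiv0$ and $\eps K(w)(w-w_0)\ge0$ for some $w_0>0$. The logarithmic $\rho$-derivative of $\sinh\rho w_0/\sinh\rho w$ is $(c(\rho w_0)-c(\rho w))/\rho$, which has the sign of $w_0-w$. Hence $\eps\rho^{-2}\sinh^2(\rho w_0)E(\rho X,\rho Y)$ has negative derivative for all $\rho>0$. This proves (a).

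(b) If $\eps=1$, clearly $\beta>0$. If $\eps=-1$ and $\beta\le0$, then $a-\delta\ge M/R>e^\lambda/R=a^U\bar b^V$. This gives $a>a^U(b^V+\bar b^V)\ge a$, which is absurd. So $\beta>0$.

We have $\partial_YE=V\coth\eta-\coth(X+Y)-(V-1)\tanh Y$. Substituting $\coth\eta=\frac{2\delta}{\delta-\alpha}-1$, $\coth(X+Y)=\frac{2ab}{\delta-\alpha}-1$ and $\tanh Y=2b-1$ gives
\[
\tfrac12(\delta-\alpha)\,\partial_YE=\delta-ab+(V-1)(\delta\bar b+\alpha b).
\]
Here $\delta-\alpha>0$, and $\delta\bar a-\alpha b=\beta(\delta-\alpha)>0$. Also
\[
\eps\Big(\frac{ab}\delta-1\Big)=\eps(a^{1-U}b^{1-V}-1)\ge\eps\big[(U-1)\bar a+(V-1)\bar b\big].
\]
This is Bernoulli's inequality if $\eps=1$. If $\eps=-1$, it is the weighted arithmetic-geometric mean inequality with weights $1-U$, $1-V$, $U+V-1$. Therefore $\frac\eps2(\delta-\alpha)\partial_YE\le\eps\delta(V-U)\bar a<0$.
\end{proof}

Let $\mathcal O:=\{s>t>0\}=\{UX>VY>0\}$.

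\begin{lemma}\label{lem:nondeg}
Assume \eqref{UV}, and suppose that $F$ has a contact point in $\mathcal O$. Then $r<2$, and $\eps\Hess F$ is negative definite at that point.
\end{lemma}

\begin{proof}
At the contact point, $E=0$ by \eqref{dE}, and $M=N_r(\lambda)>e^\lambda$.

Suppose $r>1$. The equations $F=0$ and $F_s=F_t$ give
\[
W\sinh\tau=\sinh(X-Y)\,(2\cosh X)^{U-1}(2\cosh Y)^{V-1}.
\]
So $X>Y$ and $E(X,-Y)=\log\frac{\sinh r\tau}{W\sinh\tau}$. By Lemma \ref{lem:E}(b), the function $E(X,\cdot)$ on $(-X,\infty)$ has negative derivative at each of its zeros. It vanishes at $Y>0$, so $E(X,-Y)>0$. Now \eqref{elem} gives $r<2$.

We turn to the Hessian. By \eqref{dE}, $\nabla(F_s+F_t)=T\nabla E$ at the contact point. So Lemma \ref{lem:E} and \eqref{Hray} give
\[
\Psi(z_1)+\Psi(z_2)<0,\qquad h_2:=-(H_{12}+H_{22})>0.
\]
Let $h_1:=-(H_{11}+H_{12})$. Then $sh_1+th_2=-\Psi(z_1)-\Psi(z_2)>0$, and so $h_1>-h_2$.

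By Lemma \ref{lem:mixed}, $z_1>z_2>0$ and $H_{12}\ge0$. If $\Psi(z_2)\ge0$, then Lemma \ref{lem:shape} and \eqref{psi0} would give $\Psi(z_1)>0$, which is impossible. So $\Psi(z_2)<0$, and we can choose $\gamma\ge0$ with $\Psi(z_1)<\gamma h_2<-\Psi(z_2)$. The vector $v=(s+\gamma,t+\gamma)$ has positive entries, and
\[
Hv=\big(\Psi(z_2)-\gamma h_1,\ \Psi(z_1)-\gamma h_2\big)
\]
has negative entries. Thus $-H_{11}>H_{12}v_2/v_1\ge0$ and $-H_{22}>H_{12}v_1/v_2\ge0$. Hence $H$ is negative definite.
\end{proof}

\begin{lemma}\label{lem:arc}
Assume \eqref{UV}. The set $\mathcal A:=\{(X,Y)\in\mathcal O:E=0,\ M>e^\lambda\}$, if non-empty, is a smooth connected arc parametrised by $\lambda$.
\end{lemma}

\begin{proof}
Let $m=Y/X$. By Lemma \ref{lem:E} and the implicit function theorem, $\mathcal A$ is a smooth graph $X=X(m)$ over an open set $I\subseteq(0,U/V)$, with $X'(m)<0$. So $\lambda=X(U-Vm)$ has negative derivative in $m$. Since $\partial M=0$ on $\mathcal A$, along $\mathcal A$ we have
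\[
\frac{dM}{d\lambda}=R(a-b)=M-2R\beta<M.
\]
Hence $Me^{-\lambda}$ increases with $m$ on each component of $I$.

Let $m_0<U/V$ be the right endpoint of a component. Then $X(m)\to0$ as $m\uparrow m_0$, since otherwise the limit point would lie in $\mathcal A$. The limit of $E$ at the origin along the ray of slope $m$ is
\[
E_0(m)=\log\frac{U+Vm}{1+m}-(U+V-2)\log2.
\]
So $E_0(m_0)=0$. As $\eps E_0$ is decreasing, Lemma \ref{lem:E}(a) shows that $I$ contains no $m\ge m_0$. Therefore $I$ is an interval.
\end{proof}

\begin{proposition}\label{prop:global}
Assume \eqref{UV}, and suppose that $F$ has a contact point $P\in\mathcal O$. Then $\eps F\le0$ on $\R^2$, and $P$ is the only contact point in $\mathcal O$.
\end{proposition}

\begin{proof}
Define a smooth function $\hat r>0$ on $\mathcal A$ by $N_{\hat r}(\lambda)=M$. By \eqref{N1}, $\hat r-1$ has sign $\eps$. The field $\partial$ is transverse to $\mathcal A$, and $\partial M=0$ there. So the critical points of $\hat r$ with value $r'$ are exactly the contact points in $\mathcal O$ for the exponents $(r'/U,r'/V,r')$. By Lemma \ref{lem:nondeg}, each of them is a strict local minimum of $\eps\hat r$. Since $\mathcal A$ is an interval, $P$ is the only critical point, and
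\begin{equation}\label{min}
\eps\hat r\ge\eps r\quad\text{on }\mathcal A.
\end{equation}
In particular, $P$ is the only contact point of $F$ in $\mathcal O$.

Suppose that $\sup\eps F>0$. We first find $P'\in\mathcal O$ with $\eps F(P')>0$ and $\eps E(P')>0$. By Lemma \ref{lem:sector}, $\eps F$ has a maximiser in $\mathcal O$ or at the origin. In the first case let $P'$ be the maximiser; there $E=rF$ by \eqref{dE}. In the second case let $P'=\rho P$ with $\rho>0$ small, and use Lemma \ref{lem:E}(a).

Move from $P'$ along the half-line in the direction $\partial$. It stays in $\mathcal O$, and $\lambda$ is constant on it. By \eqref{dE}, $\eps M$ decreases at first. Note that
\[
M=e^\eta\big[(1+e^{-2X})^U(1+e^{-2Y})^V-1\big]-e^{-\eta},
\]
\[
\eta-2X=2(U-1)X-\lambda,\qquad\eta-2Y=2(V-1)Y+\lambda.
\]
If $\eps=1$, it follows that $M\to\infty$ along the half-line. If $\eps=-1$, it follows that $\limsup M\le e^\lambda<N_r(\lambda)<M(P')$. In both cases $\eps M$ attains its minimum on the half-line at an interior point $P''$.

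At $P''$ we have $E=0$ and $\eps M<\eps N_r(\lambda)$. We also have $M>e^\lambda$, by \eqref{N1} if $\eps=1$ and by the last inequality if $\eps=-1$. So $P''\in\mathcal A$ and $\eps\hat r(P'')<\eps r$, contradicting \eqref{min}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}(iv) and Theorem \ref{thm:reverse}(iii)]
For $q$ strictly between $p$ and $r$, condition \eqref{UV} holds; when $r<1$, note that $U,V>\frac1{2-r}>\frac12$. By Section \ref{sec:exist} and Lemma \ref{lem:sector}, for $q=q_r(p)$ there is a contact point in $\mathcal O$. This is a solution of \eqref{system} with $x>y>1$.

Conversely, let $(q,x,y)$ be any such solution. By Proposition \ref{prop:global}, $(p,q)$ is admissible and $(x,y)$ is determined by $q$. Since $F$ vanishes at the solution and is strictly monotone in $q$, we have $q=q_r(p)$.

Finally, the Jacobian of $(F_s,F_t,F)$ with respect to $(s,t,q)$ at the contact point is $F_q\det\Hess F$. It is non-zero by Lemma \ref{lem:nondeg}. The implicit function theorem and uniqueness show that $q_r$ is real analytic.
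\end{proof}

\subsection{The case $r=2$}

\begin{proof}[Proof of Theorem \ref{thm:two}]
The quotient in \eqref{two} is invariant under $x\mapsto1/x$. So \eqref{two} is exactly \eqref{four} with $y=1$, and it is necessary.

Conversely, assume \eqref{two}. The choice $x=0$ gives $q\le2$, and the choice $x=1$ gives $\frac1p+\frac1q\ge\Sigma_2$. By Theorem \ref{thm:all}(i) and (ii), this settles the cases $p\le1$ and $p\ge p_*=\frac43$.

Let $1<p<\frac43$. For the exponent $q_2(p)$, Section \ref{sec:exist} gives a contact point with $s>t\ge0$. By Lemma \ref{lem:nondeg} it is not in $\mathcal O$, so $t=0$. Thus \eqref{two} is an equality for the exponent $q_2(p)$. Hence $q\le q_2(p)$, and $(p,q)$ is admissible.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BIKM}
L.~Becker, P.~Ivanisvili, D.~Krachun, and J.~Madrid.
\newblock Discrete Brunn--Minkowski inequality for subsets of the cube.
\newblock arXiv:2404.04486.

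\bibitem{BIMP}
D.~Beltran, P.~Ivanisvili, J.~Madrid, and L.~Patil.
\newblock Optimal Young's convolution inequality and its reverse form on the hypercube.
\newblock arXiv:2507.06115.

\bibitem{BK}
M.~Biernacki and J.~Krzy\.z.
\newblock On the monotonity of certain functionals in the theory of analytic functions.
\newblock {\em Ann. Univ. Mariae Curie-Sk\l odowska Sect. A}, 9:135--147, 1955.

\bibitem{CKS}
T.~Crmari\'c, V.~Kova\v{c}, and S.~Shiraki.
\newblock Inequalities in Fourier analysis on binary cubes.
\newblock arXiv:2507.01359.

\bibitem{DGIM}
J.~de~Dios~Pont, R.~Greenfeld, P.~Ivanisvili, and J.~Madrid.
\newblock Additive energies on discrete cubes.
\newblock {\em Discrete Anal.}, Paper No.~13, 2023.

\bibitem{GR}
F.~Gon\c{c}alves and D.~Radchenko.
\newblock Sharp lower bounds for sumsets in hypercubes.
\newblock arXiv:2607.01458.

\bibitem{HS}
D.~Hajela and P.~Seymour.
\newblock Counting points in hypercubes and convolution measure algebras.
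\newblock {\em Combinatorica}, 5(3):205--214, 1985.

\bibitem{HI}
J.~Hosle and P.~Ivanisvili.
\newblock Geometric block exponents and a uniform mixed-alphabet sumset inequality.
\newblock arXiv:2606.25350.

\bibitem{KT}
D.~Kane and T.~Tao.
\newblock A bound on partitioning clusters.
\newblock {\em Electron. J. Combin.}, 24(2), Paper No.~2.31, 2017.

\bibitem{Karlin}
S.~Karlin.
\newblock {\em Total Positivity, Vol.~I}.
\newblock Stanford University Press, 1968.

\bibitem{Leindler}
L.~Leindler.
\newblock On a certain converse of H\"older's inequality.
\newblock In {\em Linear Operators and Approximation}, Internat. Ser. Numer. Math. 20, pages 182--184. Birkh\"auser, 1972.

\bibitem{Woodall}
D.~R. Woodall.
\newblock A theorem on cubes.
\newblock {\em Mathematika}, 24(1):60--62, 1977.

\end{thebibliography}

\end{document}
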